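\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Pricing Game Options under Model Uncertainty in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We prove that super-hedging prices of options on one asset with uncertain
volatility can be computed to $k$ binary digits in time polynomial in $k$.
The result covers European and American options with arbitrary piecewise linear
payoffs, and a class of game options which contains game puts, calls, straddles,
spreads and butterflies. The known error estimates give a cost exponential in $k$.
We show that the price is piecewise polynomial with few pieces, up to an
exponentially small error, and we find the pieces by applying a trinomial tree
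repeatedly to the current error.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

This paper concerns the cost of computing option prices when the volatility of the
stock $S$ is only known to lie in an interval. Our main object is the game option of
Kifer \cite{K}. If the buyer exercises at time $\tau$ and the seller cancels at time
$\zeta$, the discounted payment is
\begin{equation}\label{1.1}
H(\zeta,\tau)=e^{-r\zeta}g(S_\zeta)\mathbb I_{\zeta<\tau}
+e^{-r\tau}f(S_\tau)\mathbb I_{\tau\le\zeta}.
\end{equation}
The super-hedging price is the value of a Dynkin game in which nature chooses the
volatility. Without stopping rights, it is a $G$-expectation in the sense of Peng \cite{P}.

Dolinsky and Gottesman \cite{DG} approximated this price by a variant of the trinomial
tree of \cite{ALP}. With $m$ steps their error is $O(m^{-1/4})$ and their cost is
$O(m^2)$, so accuracy $\varepsilon$ costs $O(\varepsilon^{-8})$ operations. The error
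estimates for monotone schemes \cite{Kr,BJ,PYZ} are also algebraic; see \cite{AC} for
a posteriori bounds. Even for the American put with known volatility, the bound of
\cite{La} for the binomial tree is $1/m$ up to logarithms. The spectral method of
\cite{ALO} is much faster in practice, but it relies on an integral equation for a single
exercise boundary in a fixed model. Under volatility uncertainty we know of no general
bound better than a power of $1/\varepsilon$, even for European options.

We prove that the cost is at most a power of $\log(1/\varepsilon)$. The difficulty is that
the price is not smooth across the exercise boundaries, the cancellation boundaries, and
the curves where the worst-case volatility switches. These curves are unknown. They appear,
collide and vanish at unknown times, and they may be invisible at the accuracy reached so far.

The proof has two parts. First, we show that at every scale all but polylogarithmically
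many parabolic boxes contain at most three well-behaved curves, between which the price is
almost a polynomial. Second, we show that any approximation of the price can be improved by
a factor of two at polylogarithmic cost. We fit piecewise polynomials to it and compute the
error of the fit on a coarse tree. The singular points are never located. The tree may be
wrong near them, but they are hit with small probability under every choice of volatility.

Several of the tools have a long history. We count sign changes as in \cite{Ma,An}. The
hodograph transform comes from \cite{KN}, and it was applied to flat switching interfaces
in \cite{KS}. Lemma \ref{log} uses an improvement of oscillation of the kind found in
\cite{CS}, and self-similar barriers for controlled martingales appear in \cite{AZ}. The
algorithm combines defect correction \cite{St}, the alternation of refinement and
compression \cite{CDD}, and the location of interfaces by one-sided extrapolation \cite{Ha}.

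Our exponents are large, and we do not claim that the algorithm is practical. The contract
and the model are fixed, and there is one asset. For game options we need condition
\eqref{cond} below, and we do not know how to remove it.

Section \ref{sec:2} states the main result, Theorem \ref{main}. Section \ref{sec:3}
describes the shape of the price, and Section \ref{sec:4} constructs the algorithm.
Section \ref{sec:5} proves four estimates for parabolic equations, which do not depend on
the earlier proofs. In Section \ref{sec:6} we discuss standard game options and prove
that the seller's stopping region has the form observed numerically in \cite{DG}.

\section{Preliminaries and Main Result}\label{sec:2}

Fix a volatility interval $[\underline\sigma,\overline\sigma]\subset(0,\infty)$, an interest
rate $r>0$ and a maturity $T>0$. Let $f,g:[0,\infty)\to[0,\infty)$ be continuous with
finitely many affine pieces, and let $\inf(g-f)>0$. Their break points are the
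\emph{strikes}. A piece $\alpha+\beta s$ has \emph{intercept} $\alpha$ and \emph{slope}
$\beta$. All these data are rational.

Let $\mathcal P_s$ be the set of laws under which $e^{-rt}S_t$ is a positive continuous
martingale starting at $s$, with volatility in $[\underline\sigma,\overline\sigma]$. The
price with time $t$ left to maturity is
\begin{equation}\label{value}
u(t,s)=\sup_{\mathbb P\in\mathcal P_s}\ \sup_{\tau\le t}\ \inf_{\zeta\le t}
E_{\mathbb P}[H(\zeta,\tau)],
\end{equation}
where $\tau,\zeta$ are stopping times. Put $\underline a=\underline\sigma^2/2$,
$\overline a=\overline\sigma^2/2$ and
\[
G(y)=\max(\underline a y,\overline a y),\qquad Nv=v_t-rsv_s+rv .
\]
By \cite{DG}, $u$ is the super-hedging price and is the limit of a monotone consistent
scheme. Hence, by \cite{BS}, it is the unique viscosity solution of linear growth of
\begin{equation}\label{pde}
\min\big(u-f,\ \max(u-g,\ Nu-G(s^2u_{ss}))\big)=0,\qquad u(0,\cdot)=f .
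\end{equation}
We assume that
\begin{equation}\label{cond}
\text{\parbox{0.75\textwidth}{every piece of $g$ with a negative intercept has the largest
slope that occurs in $f$ and $g$.}}
\end{equation}
An American option is the case $g=M(1+s)$ with $M$ large, and then \eqref{cond} is void.
The European price $\sup_{\mathbb P}E_{\mathbb P}[e^{-rt}f(S_t)]$ solves \eqref{pde} without
the obstacles. In that case all statements about obstacles are to be ignored.

\begin{thm}\label{main}
Let $u$ be the price of a European or American option with a piecewise linear payoff, or of
a game option which satisfies \eqref{cond}. There are a constant $C$ and a deterministic
algorithm, both depending on the data, with the following property. Given $k\in\mathbb N$
and a ratio $s$ of two positive $k$-bit integers, the algorithm returns a rational number
within $2^{-k}$ of $u(T,s)$ after at most $Ck^C$ bit operations.
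\end{thm}

From now on $k$ is large and $n=k^2$. The letters $C,c$ denote positive constants which
depend only on the data. A quantity is \emph{negligible} if its modulus is at most $e^{-cn}$.
It remains so after multiplication by $2^{Ck}$. We write $x=\ln s$, and
\[
B_\ell(t_0,x_0)=\{|t-t_0|\le\ell^2,\ |x-x_0|\le\ell\}.
\]
The parabolic distance is $d=|t-t'|^{1/2}+|x-x'|$. In all estimates for $u$ which involve
$n$, times and box sizes are at least $2^{-Ck}$.

A \emph{subsolution} is a viscosity solution of $Nv\le G(s^2v_{ss})$. We use the comparison
principle, the strong and local maximum principles, Harnack's inequality, and the
Evans--Krylov estimates; see \cite{CIL,IS,Li}. We also use Theorems 2.2 and 2.4 of \cite{KK}.
In one space variable they give unique solvability and the a priori estimate for uniformly
parabolic linear equations with bounded measurable coefficients in $W^{2,1}_2$, and also in
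$W^{2,1}_4$ if the leading coefficient depends only on $x$.

Define
\[
w=u_t,\qquad \chi=u-su_s,\qquad Z=G(s^2u_{ss}),\qquad \Omega=\{t>0,\ f<u<g\}.
\]
Let $a=\overline a$ where $Z\ge0$ and $a=\underline a$ elsewhere, and let
$\mathcal L=\partial_t-a\partial_x^2-(r-a)\partial_x+r$. Taking difference quotients gives
$u_t,u_x\in W^{2,1}_{2,\rm loc}(\Omega)$, and in $\Omega$
\begin{equation}\label{lin}
Z=w+r\chi,\qquad \chi_x=-G^{-1}(Z),\qquad \mathcal Lw=\mathcal L\chi=\mathcal LZ=0 .
\end{equation}
A \emph{pin} is a strike at which $u$ touches an obstacle that has a break there. For a
function $v$ and a fixed time, we define the measure
\[
\mu[v]=s^{-2}G^{-1}(Nv)\,ds-v_{ss}.
\]
On a piece $\alpha+\beta s$ of $f$, put $u^0=\max(\alpha,\alpha e^{-rt})+\beta s$. In the
European case put $u^0=\alpha e^{-rt}+\beta s$. Until Section \ref{sec:end} we assume
\begin{equation}\label{extra}
\lim_{s\to\infty}\big(g(s)-u^0(T,s)\big)>0 .
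\end{equation}
This persists up to some time $T'>T$, and we study $u$ on $[0,T']$. Finally,
$\tilde u=u-\beta_\infty s$, where $\beta_\infty$ is the last slope of $f$.

\begin{lem}\label{basic}
\emph{(i)} The functions $u_s,\tilde u,\tilde u_x,\chi$ are bounded, $|u-f|\le C\sqrt t$ and
$|w|\le C/\sqrt t$. The derivative $u_s$ is at most the largest slope of $f$ and $g$. In
the game case $w\ge0$.

\emph{(ii)} We have $|s^2u_{ss}|\le C/\sqrt t$, except that $u_s$ may jump at pins. For almost
every $t$, $\mu[u]\le0$ on $\{u>f\}$ and $\mu[u]\ge0$ on $\{u<g\}$.

\emph{(iii)} For $t\le T$ we have $|u-u^0|\le2^{-4k}$ outside the set
\[
D_0=\{2^{-10k}\le t\le T,\ |x-\ln K|\le k\sqrt t\ \text{ for some strike }K\}.
\]
\end{lem}

\begin{proof}
(i) The bounds on $u_s$ follow from \eqref{value}, since $S$ is proportional to $s$. The
function $\tilde u$ is the price for the obstacles $f-\beta_\infty s$ and $g-\beta_\infty s$.
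It is bounded, so the second obstacle may be truncated. Both are then Lipschitz in $x$. This
gives $|\tilde u_x|\le C$ and $|u-f|\le C\sqrt t$, and $\chi=\tilde u-\tilde u_x$. In the
European case the bound on $w$ is the interior estimate. In the game case
$w^h=(u(t+h,\cdot)-u(t,\cdot))/h$ is nonnegative by comparison, and it is a subsolution. Its
mean over a box $B_{c\sqrt t}$ is at most $C/\sqrt t$, and the local maximum principle applies.

(ii) As $w$ is bounded, \eqref{pde} makes $u(t,\cdot)$ semiconvex on $\{u>f\}$ and semiconcave
on $\{u<g\}$. At contact points other than pins, the affine obstacle gives the missing bound.
So \eqref{pde} holds almost everywhere, and the jumps have the stated signs.

(iii) For $t<2^{-10k}$ use (i). Otherwise the rectangle
$[0,t]\times[x-k\sqrt t/2,x+k\sqrt t/2]$ contains no strike. On it $u^0\le g$. This is clear
for $t\le c$, and for $t>c$ it follows from $f(0)\ge0$ and \eqref{extra}. Thus $u^0$ solves
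\eqref{pde} there, and $|u-u^0|$ is a bounded subsolution with zero initial values. Hence it
is negligible at $(t,x)$.
\end{proof}

\section{The Shape of the Price under Model Uncertainty}\label{sec:3}

\subsection{Contact sets}
Since $w\ge0$, the set $\{u=f\}$ shrinks with $t$ and the set $\{u=g\}$ grows. A piece
$\phi=\alpha+\beta s$ satisfies $N\phi=r\alpha$.

Let $\phi$ be a piece of $f$, and let $t>0$. If $\alpha<0$, there is no contact in the interior
of the piece. If $\alpha=0$, the strong maximum principle shows that all or none of the interior
is in contact. If $\alpha>0$, the contact set in the closed piece is an interval. Indeed, two
contact points were in contact at all earlier times, and $\phi$ is a supersolution between them.

A piece of $g$ with $\alpha\ge0$ has no interior contact, by the strong maximum principle and
$f<g$. The remaining pieces are described by the next lemma, which is the only place in this
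section where \eqref{cond} is used.

\begin{lem}\label{upper}
Let $g=\alpha+\beta s$ on a piece $[K,K']$, with $\alpha<0$ and $K'\le\infty$. Let $t_1<T'$ be
the first time of contact on this piece. For $t_1\le t\le T'$ the contact set is $[K,b(t)]$.
The function $b$ is Lipschitz, smaller than $K'$, and equal to $K$ for $t$ close to $t_1$.
Near $b(t)$ we have $w\le C(\beta-u_s)$ on the piece.
\end{lem}

\begin{proof}
The function $v=g-u$ is nondecreasing on the piece, because $u_s\le\beta$. It is positive at
$K'$. For $K'<\infty$ this holds because $g$ has a concave break there, and for $K'=\infty$ it
follows from \eqref{extra}.

We claim that $u_s<\beta$ at every point of the piece which has a backward neighbourhood in
$\Omega$. Suppose not. By the strong maximum principle, at all slightly earlier times
$u=\alpha'e^{-rt}+\beta s$ on a whole component $(s_1,s_2)$ of the time slice of $\Omega$, with
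a constant $\alpha'<0$. Here $s_1>0$, since $u\ge0$. As $g'\le\beta$, the contact at $s_1$ is
with $f$. Semiconcavity gives $f'(s_1-)\ge u_s(s_1-)\ge\beta$. So $\alpha'e^{-rt}$ is an
intercept of $f$ for a continuum of times, which is impossible.

Choose $0<\kappa<\min(v(T',K'),\inf(g-f))$. On the compact set where $t_1\le t\le T'$,
$K\le s\le K'$ and $v\le\kappa$, the function $v$ solves an obstacle problem which is invariant
under translations in $(t,x)$. It vanishes on the left side. By the claim, $v_x\ge c$ on the
bottom and on the right side. Hence, for a large $M$ and all small $h>0$,
\[
v(t+h,x+Mh)\ge v(t,x)
\]
on the parabolic boundary, and by comparison on the whole set. This gives the Lipschitz bound
and $w\le Mv_x$. Finally, $v_s(t,K+)$ is continuous in $t$ and positive at $t_1$.
\end{proof}

At a pin, $u$ is constant in time, so the one-sided values of $\chi$ are monotone in time.
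All the changes described above are therefore monotone, and there is a finite set
$\Sigma_0\supset\{0,T'\}$ with the following property. Between consecutive points of
$\Sigma_0$, the set $\Omega$ is a finite union of \emph{strips}. Each finite side of a strip is
a pin or a \emph{free boundary}, that is, a monotone curve $x=\gamma(t)$ inside a piece with
$\alpha\ne0$. Along each side, the sign of $\chi$ is constant (possibly zero). On a free
boundary $u_s=\beta$ and $\chi=\alpha$.

Consider a free boundary on $f$. Within distance $c\sqrt t$ of it in the strip, Lemma
\ref{basic} gives $\chi\ge\alpha/2$, so $Z\ge r\alpha/2$. Since $u_s$ varies little over this
distance, there is no other contact point and no convex break of $f$ there, if $c$ is small. In
particular $u\ge\phi\ge f$ there. Strips with a side of any other type have width at least $c$.
So every strip has width at least $c\sqrt t$.

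\begin{lem}\label{speed}
Let $\gamma$ be a free boundary and $\rho^2\le\operatorname{dist}(t,\Sigma_0)$. In the part of
$B_{\rho n^{-C}}(t,\gamma(t))$ which lies in the closed strip,
\[
|\gamma'|\le n^C/\rho,\qquad 0\le w\le n^C|x-\gamma|/\rho .
\]
Moreover $|\gamma(t)-\gamma(t')|\le n^C|t-t'|^{1/2}$ along the curve.
\end{lem}

\begin{proof}
For $g$ this follows from Lemma \ref{upper}. For $f$, suppose that the strip lies to the right,
so that $\gamma$ is nonincreasing. Put $v=(u-\phi)\mathbb I_{x>\gamma}$. We have
$v\ge c(x-\gamma)^2$ for $0\le x-\gamma\le c\sqrt t$. Hence
$\gamma(t)-\gamma(t+h)\le C(h\sup w)^{1/2}$ for small $h$. This proves continuity, and the last
assertion for $t\ge c$.

We may assume $\rho\le c\sqrt t$. In $B_{\rho/2}$ we have $v\ge0$ and $|\mathcal Lv|\le C$. So
$v$ is within $C\rho^2$ of a bounded nonnegative solution of $\mathcal L\hat v=0$. As $v$
vanishes at the centre, Lemma \ref{log} gives $v\le C\rho^2$ in $B_{\rho n^{-C}}$. The quotient
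$v^h=(v(t+h,\cdot)-v(t,\cdot))/h$ is a nonnegative subsolution, so $v^h\le n^C$ in a smaller box
by the local maximum principle. Up to a time $t'$, it vanishes on the line $x=\gamma(t'+h)$. The
barrier at a flat boundary gives
\[
v^h(t',x)\le n^C(x-\gamma(t'+h))/\rho .
\]
Letting $h\downarrow0$ bounds $w$. Taking $x=\gamma(t')$ and using the quadratic lower bound on
$v$ bounds $\gamma'$. For $t\le c$, the last assertion follows by integrating
$|\gamma'|\le n^C/\sqrt t$.
\end{proof}

\subsection{Switching of the volatility}

\begin{lem}\label{sturm}
In each strip, $Z(t,\cdot)$ has at most $C$ sign changes. There is a set
$\Sigma\supset\Sigma_0$ of at most $Cn$ times with the following property. If
$[t,t+C\ell^2]$ does not meet $\Sigma$, then no interval of length $\ell$ in a strip at time $t$
contains three points at which $Z$ alternates in sign and $|Z|>e^{-n}$.
\end{lem}

\begin{proof}
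On the sides of a strip $w$ tends to zero, by Lemma \ref{speed} or by the barrier at a pin. So
$Z$ is continuous up to the sides, with constant sign on each. Cut the strip at times
$t_1<t_2$, and let $O$ be a component of $\{Z\ne0\}$ in the closed part between them. Then
$|Z|\mathbb I_O$ is a bounded subsolution, so $O$ reaches the parabolic boundary. Components of
opposite signs cannot cross. Hence $Z(t_2,\cdot)$ has no more sign changes than $Z$ has on the
parabolic boundary. In particular the number of sign changes is nonincreasing in time.

The same argument applies when $t_1>0$ is the first time of the strip. Then $Z$ is bounded, and
continuous at the bottom except at finitely many points. These points are removed by adding
small multiples of the barrier of Lemma \ref{barrier}. On the bottom, $Z$ is a limit of earlier
slices, or is zero on contact intervals. So finiteness passes through $\Sigma_0$.

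At $t_1=0$, $Z$ tends to zero away from the strikes and the corners. In the game case
$Z\ge r\chi\ge-C$, so every negative component contains a side. This leaves at most two sign
changes. In the European case, approximate $f$ by smooth payoffs with the same number of changes
of convexity. This proves the first assertion.

Add to $\Sigma_0$ the finitely many times at which the number of sign changes drops. Between
them, each slice consists of a fixed number of blocks of alternating sign. Let $M_j(t)$ be the
maximum of $|Z|$ on block $j$, which we take to be neither the first nor the last. For $t_1<t_2$,
let $O$ be the component of a point where $M_j(t_2)$ is attained. The components coming from the
other blocks keep $O$ away from the sides, and force it to meet the bottom in block $j$ only. So
$|Z|\mathbb I_O$ is a subsolution on the whole line, and $M_j$ is nonincreasing. If block $j$ has
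length at most $\ell$ at time $t$, comparison with Lemma \ref{barrier} gives
$M_j(t+C\ell^2)\le M_j(t)/4$.

Finally, add the times at which some $M_j$ falls below a power of two in $[e^{-n}/4,e^n]$. Given
three points as in the statement, the block of the middle one would produce such a time in
$[t,t+C\ell^2]$.
\end{proof}

\subsection{Simple boxes}
For a point $(t_0,s_0)$ and a size $\varrho$, we use the local coordinates
\[
\tau=(t-t_0)/\varrho^2,\qquad \xi=(s-s_0)/(\varrho s_0),
\]
and put $jQ=\{-j^2\le\tau\le0,\ |\xi|\le j\}$ and $Q=1Q$. A \emph{grid box} has $\varrho$ a power
of two, $t_0\in T-\varrho^2\mathbb N_0$, $s_0\in\varrho2^j\mathbb N\cap[2^j,2^{j+1})$ for some
$j$, and $2^{-7k}\le\varrho\le c\sqrt{t_0}$. We cover $D_0$ by $O(n)$ grid boxes with $\varrho$
comparable to $\sqrt{t_0}$, and call their union $D$. We only consider grid boxes which meet $D$.

A box $Q$ is \emph{simple} if at most three ordered graphs $\xi=\gamma_i(\tau)$ cut $8Q$ into
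regions, each carrying a polynomial $P$ of degree at most $n$, so that the following holds up to
negligible errors.
\begin{enumerate}
\item[(S1)] On each region $u=P$ and $u_\xi=P_\xi$. There are three types. On a \emph{contact}
region, $u$ and $P$ are exactly equal to a piece of an obstacle. On a \emph{convex} region
$P_{ss}\ge0$, and $NP=\overline as^2P_{ss}$ on all of $8Q$. On a \emph{concave} region
$P_{ss}\le0$, and $NP=\underline as^2P_{ss}$ on all of $8Q$.
\item[(S2)] At most one graph is a pin. The others are \emph{interfaces}: free boundaries, or
switching curves between a convex and a concave region. An interface is a polynomial of degree at
most $n$ with oscillation at most $n^{-3}$. One of its sides, the \emph{outer} one, contains no
other graph and no contact region.
\item[(S3)] At an interface put $q=P^{\rm out}-P^{\rm in}$. Put $F=q_\xi$ for a free boundary and
$F=P^{\rm out}_{\xi\xi}$ for a switching curve. Then $q=q_\xi=F=0$ on the interface. For some
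$A>0$ we have $A\le|F_\xi|\le2A$ and $|q|\le n^CA$ on $8Q$.
\end{enumerate}
The graphs may be arbitrarily close to each other, and $A$ may be arbitrarily small.

\begin{prop}\label{shape}
For every size, all but $n^C$ grid boxes of that size are simple.
\end{prop}

\begin{proof}
Call a function on a part of $B_\ell$ \emph{tame} if, after rescaling $B_\ell$ to $B_1$, its
derivatives of order $m\le n$ are bounded by $n^{C(m+1)}$. Cauchy's estimates for the Taylor
polynomials show that tameness is preserved by products, by composition, and by inversion when the
derivative is bounded away from zero. On a box smaller by a factor $n^C$, a tame function differs
negligibly in $C^3$ from its Taylor polynomial of degree $n-1$.

\emph{Step 1: the linear case.} Suppose that $Nu=Z$ in $B_\ell$, or in a half of $B_\ell$ bounded
by a pin, and that $Z$ has one sign up to a negligible error. Then $\tilde u$ solves a linear
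equation with constant coefficients and a negligible right-hand side. So it differs negligibly in
$W^{2,1}_4$ from an exact solution. This solution is tame in a smaller box, by the estimates for
the heat equation and reflection at the pin. By interpolation, its second derivative in $s$ has
the sign of $Z$ up to a negligible error.

In Steps 2--4, the centre of the box is at time distance at least $\rho^2$ from $\Sigma$, with
$\rho\le c\sqrt t$. The letter $\ell$ denotes a size of the form $\rho n^{-C}$. At a side of a
strip, we suppose that the strip lies to the right.

\emph{Step 2: interior points.} Let $B_\rho$ lie in a strip. By Lemma \ref{sturm}, Lemma
\ref{hopf} applies to a multiple of $e^{rt}Z$. So on a box $B_\ell$ either we are in the linear
case, or $Z_x=A'(1+O(1/n))$ with a constant $A'\ne0$ and $Z$ has a zero. In the second case we
apply Lemma \ref{hodo} to $Z/(A'\ell)$, less its value at the centre. The curve $\{Z=0\}$ is a
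tame graph, and $Z/(A'\ell)$ is tame on both sides of it.

\emph{Step 3: free boundaries.} By Lemma \ref{speed} and \eqref{lin}, on a box $B_\ell$ we have
$w=O(1/n)$ and $Z=r\alpha(1+O(1/n))$. The function
$V=(\alpha-\chi)/(\ell G^{-1}(r\alpha))$ vanishes on the free boundary. Its rescaled derivative
$\ell V_x=Z/(r\alpha)$ equals one there. By Lemma \ref{hodo}, the boundary and $Z$ are tame.

\emph{Step 4: pins.} Apply Lemma \ref{hopf} to a multiple of the odd reflection of $e^{rt}w$. On
a box $B_\ell$, either $w$ is negligible or $w_x=A'(1+O(1/n))$ with $A'>0$. In the first case,
the equation $\chi_x=-G^{-1}(w+r\chi)$ shows that $Z$ keeps the sign which it has at the pin, up
to a negligible error. This is the linear case.

In the second case $\chi_t=w-w_x=-A'(1+O(1/n))$ along the pin. Since $\chi$ does not change sign
there, its value $\chi_0$ at the centre satisfies $|\chi_0|\ge A'\ell^2/2$. Put $\ell'=\ell/n$.
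On $B_{\ell'}$ we have $|\chi_t|\le CA'$ and $|\chi_x|\le C(A'\ell'+|\chi|)$, so
$\chi=\chi_0(1+O(1/n))$. If $\chi_0>0$, then $Z>0$ and we are again in the linear case.

If $\chi_0<0$, a switching curve may run very close to the pin. Put $Y=-w/(r\chi)$. The pin and
the switching curve are the level sets $\{Y=0\}$ and $\{Y=1\}$. From \eqref{lin},
\begin{equation}\label{Y1}
Z=r|\chi|(Y-1),\qquad \frac{\chi_x}{\chi}=\frac{r(Y-1)}a,\qquad
\frac{\chi_t}\chi=r\Big(Y_x-Y+Y\frac{\chi_x}\chi\Big).
\end{equation}
As a quotient of two solutions, $Y$ satisfies $Y_t=aY_{xx}+(r-a+2a\chi_x/\chi)Y_x$. This is the
closed equation
\[
Y_t=a(Y)Y_{xx}+(2rY-r-a(Y))Y_x,
\]
where $a(Y)=\overline a$ for $Y\ge1$ and $a(Y)=\underline a$ otherwise. Let
$y_0=A'\ell'/(r|\chi_0|)$. Then $\ell'y_0\le1$ and $\ell'Y_x=y_0(1+O(1/n))$, so Lemma \ref{hodo}
applies to $Y/y_0$. If the level $Y=1$ is not reached in the resulting box, we are in the linear
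case. Otherwise \eqref{Y1} shows that $\chi/\chi_0$ and $Z/(A'\ell')$ are tame on both sides of a
tame switching curve. Also $Z_x=w_x+r\chi_x=A'(1+O(1/n))$.

\emph{Step 5: boxes far from $\Sigma$.} Take a point at time distance $\rho^2$ from $\Sigma$, and
a box around it which is smaller, by a constant factor, than the boxes of Steps 3 and 4. If this
box meets no side of a strip, then it lies in the contact set or Step 2 applies in it. Otherwise
it meets at most two strips, separated by a contact interval or a point, and at most one pin.
Steps 3 and 4 describe each of these strips.

Outside the linear case, the relations $s^2\tilde u_{ss}=Z/a$ and $N\tilde u=Z$ show that
$\tilde u$ is tame on each region. Shrink once more by $n^{-C}$ and take Taylor polynomials, based
on the interface when there is one. This gives (S1)--(S3). Here $A$ is comparable to $\varrho^2$
at a free boundary and to $|A'|\varrho^3$ at a switching curve. Thus $Q$ is simple whenever
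$\operatorname{dist}(t_0,\Sigma)\ge n^C\varrho^2$.

\emph{Step 6: the remaining rows.} At most $n^C$ values of $t_0$ remain. Fix one, and put
$\ell=n^C\varrho$. If $t_0\le n^2\ell^2$, the whole row has at most $n^C$ boxes. Otherwise mark
the strikes, the free boundary points and the sign changes of $Z$ at time $t_0-\ell^2$. There are
at most $C$ marks.

A contact interval on a piece of $f$ with $\alpha>0$ cannot lose a subinterval instantly, since
this would give $w=-r\alpha<0$ there. Together with Lemmas \ref{upper} and \ref{speed}, this shows
that up to time $t_0$ all free boundaries stay within $n^C\ell$ of the marks. Discard the $n^C$
boxes of the row within a further distance $2n\ell$. Around any other box, consider the rectangle
of duration $\ell^2$ and half-width $n\ell$. Either it lies in the contact set, or $Nu=Z$ on it
and $Z$ has one sign on the bottom. In the second case the sides have a negligible influence on
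the middle part, and Step 1 applies.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:4}

We use Markov's and Nikolskii's inequalities for polynomials. We also use that a polynomial of
degree $n$ grows at most by a constant factor when a unit interval is extended by $n^{-2}$.
Systems of polynomial inequalities in two variables can be decided, and their solutions
approximated, in polynomial time \cite{BPR}.

\subsection{Local models}
A \emph{$\delta$-model} on $Q$ is a continuous function $R$ on $4Q$ with $f\le R\le g$ and the
following two properties. It is a polynomial of degree at most $n^2$ on each of the regions cut
out by at most three ordered polynomial graphs, of degree at most $n$ and with values in $[-5,5]$.
At every time,
\begin{equation}\label{model}
\varrho s_0\,\mu[R]\le\delta\nu\ \text{ on }\{R>f\},\qquad
\varrho s_0\,\mu[R]\ge-\delta\nu\ \text{ on }\{R<g\},
\end{equation}
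where $\nu$ is $d\xi$ plus a unit mass at the strike in $4Q$, if there is one.

Let $R_1$ be a $\delta$-model and let $R_2$ be a $\delta$-model or $u$. Where $R_1>R_2$ we have
$R_1>f$ and $R_2<g$, and symmetrically where $R_2>R_1$. So Kato's inequality for $\psi=|R_1-R_2|$
gives
\begin{equation}\label{kato}
\psi_{\xi\xi}\ge b\,\varrho^2N\psi-2\delta\nu
\end{equation}
with a measurable $b\in[c,C]$. Adding $C\delta(\xi^2+|\xi-\xi_K|)$ to $\psi$, where $\xi_K$ is the
strike, removes the measure at the cost of a source bounded by $C\delta$. The local maximum
principle then gives
\begin{equation}\label{local}
\sup_{3Q}|R-u|\le C\big(\delta+\|R-u\|_{L^2(4Q)}\big)
\end{equation}
for every $\delta$-model $R$. Norms on boxes are taken in local coordinates.

\begin{lem}\label{test}
There is a polynomial time test with the following properties. Its input is a grid box $Q$, a
number $\delta\in[2^{-3k},2^{Ck}]$ and a piecewise polynomial $U$ with
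$\|U-u\|_{L^2(8Q)}\le\delta$. It either rejects $Q$, or returns an $n^C\delta$-model $R$ with
$|R-u|\le n^C\delta$ on $3Q$. The bit size of $R$ is at most $n^C$. The test accepts if $Q$ is
simple or $\varrho\le\delta$.

On a simple box there also exists a model $R^*$ for which both bounds are negligible.
\end{lem}

\begin{proof}
Let $C_1$ exceed the exponents which occur in the rest of the proof. Suppose that
$\delta\ge n^{-C_1}\varrho$. Take the convex combination of $f$ and $g$, with constant weights,
whose mean is closest to that of $U$. In the European case take $f$ plus a constant. This is a
$C\varrho$-model, and it is within $C(\varrho+\delta)$ of $u$ by Lemma \ref{basic}. So we may
assume $\delta<n^{-C_1}\varrho$.

The test tries $n^C$ guesses, and accepts a candidate only if it is an $n^C\delta$-model with
$\|R-U\|_{L^2(4Q)}\le n^C\delta$. By \eqref{local}, every accepted candidate is correct. We show
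that some guess succeeds when $Q$ is simple.

\emph{The graphs.} Ignore the graphs which miss $4Q$. Guess the pin and the types of the regions
and interfaces. For each interface, guess its outer side, its position within $n^{-3}$, and $A$
within a factor two, unless $A<n^{C_2}\delta$. In the latter case delete the interface and use
$P^{\rm in}$ on both sides. Here $C_2$ is a large constant.

For a retained interface, take a rectangle of width one over $-16\le\tau\le0$. Place it on the
outer side, ending within $Cn^{-3}$ of the interface. The least squares fit of degree $n$ to $U$
on this rectangle is within $n^C\delta$ of $P^{\rm out}$ in $C^3$. This remains true on the
rectangle widened by $n^{-2}$. Form $F$ from this fit. By (S3), at each time it has exactly one
zero within $n^{-2}$ of the end, at distance at most $n^C\delta/A$ from the interface. Interpolate
these zeros at $n+1$ Chebyshev times, and shift the result outwards by $n^C\delta/A$. We obtain a
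polynomial graph $\tilde\gamma$ on the outer side, within $n^C\delta/A$ of the interface. Since
all shifts point outwards, the graphs remain ordered.

\emph{A model with these graphs exists.} Use $P^{\rm in}$ up to $\tilde\gamma$, and beyond it use
\[
P^{\rm out}-q(\tau,\tilde\gamma)-q_\xi(\tau,\tilde\gamma)(\xi-\tilde\gamma).
\]
The values and the $\xi$-derivatives match exactly. By (S3) and Markov's inequality, the
correction is at most $n^C\delta$ in $C^2$. Between the true and the new graph, $q$ and $q_\xi$
are at most $n^C\delta$, and $P^{\rm in}_{\xi\xi}$ violates its sign condition by at most
$n^C\delta$. The same holds beyond a deleted interface. A free boundary is deleted only if
$\varrho^2\le n^C\delta$, and then the affine function has residual at most $n^C\delta$.

It remains to respect the obstacles exactly. Only one of them is within distance $c$ of $u$ on
the box. Beyond a free boundary the constraint already holds. Indeed $q_{\xi\xi}$ has the correct
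strict sign if the boundary is retained, and the obstacle does not cross its affine piece there.
On a side of a pin with no contact region, subtract a negligible polynomial in $\tau$ to make the
value at the pin exact. The result differs from $u$ by at most $n^C\delta|\xi-\xi_K|$, so we add
or subtract a larger multiple of $|\xi-\xi_K|$. If there is no contact in $4Q$, add or subtract
the constant $n^C\delta$. The jump of the slope at a pin differs from that of $u$ by at most
$n^C\delta$. We have obtained an $n^C\delta$-model within $n^C\delta$ of $u$. The same construction,
with $U=u$ and a suitable negligible $\delta$, gives $R^*$.

\emph{Finding a model.} Fix the graphs and the types. Prescribe the affine function on the contact
regions, and check \eqref{model} there directly. Impose the value at the pin and the matching of
values and $\xi$-derivatives at the interfaces. These are linear equations in the coefficients.
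Impose $f\le R\le g$. With tolerance $n^C\delta$, impose the linear equation and the sign of
$R_{\xi\xi}$ on each remaining region, the sign of the jump at the pin, and the $L^2$ distance to
$U$. These constraints are convex, they imply \eqref{model} with a larger constant, and they have
a polynomial time separation oracle.

Bound the coefficients by $\exp(n^C)$. With generous tolerances, the feasible set contains a ball
of radius $\exp(-n^C)$ around the model above, relative to the linear equations. To see this at
the obstacles, note that perturbations vanish to first order at the pin and to second order at a
free boundary, where the model has a linear and a quadratic margin respectively. The ellipsoid
method \cite[Theorem 3.2.1]{GLS} therefore finds a feasible point of bit size $n^C$ in polynomial
time.
\end{proof}

The next lemma says that two close models also have close gradients, except on a few small boxes.

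\begin{lem}\label{inverse}
Let $R$ and $R^*$ be $\delta$-models on $Q$ and $Q'$, with $3Q'\subset3Q$. Suppose that $v=R^*-R$
satisfies $|v|\le C\delta$ on $3Q'$. Let $0<\lambda<1$, and use the coordinates of $Q'$. Then the
following holds in $2Q'$.

\emph{(i)} At horizontal distance at least $\lambda$ from all graphs, the first and second
derivatives of $v$ are at most $n^C\delta\lambda^{-2}$.

\emph{(ii)} The first derivatives satisfy this bound outside $n^C$ boxes of size $\lambda$.
\end{lem}

\begin{proof}
The graphs have slopes at most $n^C$. So a point as in (i) lies in a rectangle with sides
$\lambda n^{-C}$ on which $v$ is one polynomial, and Markov's inequality applies.

For (ii), add the lines $\xi=\pm3$ to the graphs. Divide the time interval into at most $Cn$ parts
on which the order of the graphs is fixed. Consider a part of length at least $\lambda^2$, and
neighbouring graphs $\gamma_1<\gamma_2$ in $[-3,3]$. The function
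$v(\tau,\gamma_1+y(\gamma_2-\gamma_1))$ is a polynomial of degree $n^C$, bounded by $C\delta$ for
$0\le y\le1$. Markov's inequality in $\tau$ gives
\begin{equation}\label{vt}
|v_\tau|\le n^C(\delta\lambda^{-2}+|v_\xi|).
\end{equation}
Also $\int|v_\xi|\,d\xi\le n^C\delta$, since $v(\tau,\cdot)$ has at most $n^C$ intervals of
monotonicity. The function $R$ satisfies \eqref{model} on $3Q'$ with $C\delta$ in place of
$\delta$. So by \eqref{kato}, the negative part of $|v|_{\xi\xi}$ has mass at most
$n^C\delta\lambda^{-2}$. As $|v|\le C\delta$, this bounds $|v_\xi|$ on $[-2,2]$, and \eqref{vt}
bounds $|v_\tau|$. In the shorter parts, the points within $\lambda$ of a graph are covered by
$n^C$ boxes of size $\lambda$, and (i) applies to the others.
\end{proof}

\subsection{The corrected tree}
Let $\theta=\underline a/(16\overline a)$, and measure errors in the norm
\[
\|v\|=\Big(\int_0^T\sup_{s>0}|v(t,s)|^{2/\theta}\,dt\Big)^{\theta/2}.
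\]
This norm tolerates larger errors during short time intervals. Outside $D$, all our
approximations equal $u^0$, with $e^{-rt}$ replaced by a Taylor polynomial.

\begin{prop}\label{halve}
Let $2^{-3k}\le E\le C$, and let $U$ be a piecewise polynomial with $\|U-u\|\le E$. In polynomial
time one can compute a piecewise polynomial $U'$ with $\|U'-u\|\le E/2$. Its bit size is at most
$n^C$, whatever the size of $U$.
\end{prop}

\begin{proof}
\emph{Step 1: the boxes.} By H\"older's inequality, $\|U-u\|_{L^2(8Q)}\le CE\varrho^{-\theta}$.
Apply Lemma \ref{test} with this value of $\delta$ to the boxes which form $D$. Replace each
rejected box by the grid boxes of half its size which meet it, and repeat. A rejected box is not
simple and has size greater than $2^{-3k}$. By Proposition \ref{shape}, we end with at most $n^C$
accepted boxes, which cover $D$. Each carries a $\delta_Q$-model $R_Q$ with
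\begin{equation}\label{dQ}
|u-R_Q|\le\delta_Q\ \text{ on }3Q,\qquad \delta_Q=n^CE\varrho_Q^{-\theta}.
\end{equation}

\emph{Step 2: the tree.} We shall choose $1\gg\lambda_1\gg\lambda_2\gg\lambda_3\gg\eta$ as
negative powers of $n$. The constants in the error estimates do not depend on this choice. For
$z=(t,s)\in D$, let $h=h(z)$ be a power of two comparable to
\[
\eta\,\min_Q\big(\varrho_Q+d(z,Q)\big),
\]
where $Q$ runs over the accepted boxes. Fix a small dyadic constant $\kappa$. Let $t^-$ be the
largest multiple of $\kappa h^2$ with $\Delta t:=t-t^-\ge\kappa h^2$. Let $s^-<s<s^+$ be the
nearest multiples of $h2^{\lfloor\log_2s\rfloor}$ which are at least one such unit away from $s$.
The \emph{children} of $z$ are $(t^-,s^-)$, $(t^-,s)$ and $(t^-,s^+)$. Its \emph{cell} is
$[t^-,t]\times[s^-,s^+]$.

Choose $(n/\eta)^C$ points whose cells cover $D$. Take all their descendants, stopping on leaving
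$D$. Each pair $(Q,h)$ contributes at most $C\eta^{-2}$ new values of each coordinate. So the tree
recombines, and it has at most $(n/\eta)^C$ nodes.

At a node $z\in D$, choose an accepted box $Q\ni z$ and write $R=R_Q$. Let $\varphi$ be the hat
function on $[s^-,s^+]$ with its peak at $s$ and integral one. For a function $v$ at time $t^-$,
let $Dv$ be the difference quotient over $[s,s^+]$. Let $D^2v=\int\varphi\,v_{ss}$, which is the
usual three-point second difference. Define
\begin{align*}
\Psi(p)&=\int y^{-2}G^{-1}\big(NR(t^-,y)+p\big)\varphi(y)\,dy-D^2R,\\
\mathcal Tv&=v(t^-,s)+\Delta t\,\big(\Psi^{-1}(D^2v)+rsDv-rv(t^-,s)\big),\\
\psi^-&=\max\Big(-\delta_Q,\max_{[s^-,s^+]}(f-R)(t^-,\cdot)\Big),\qquad
\psi^+=\min\Big(\delta_Q,\min_{[s^-,s^+]}(g-R)(t^-,\cdot)\Big).
\end{align*}
Note that $\psi^-\le0\le\psi^+$. We put $J=u^0$ outside $D$, and in $D$
\begin{equation}\label{scheme}
J(z)=R(z)+\min\big(\psi^+,\max(\psi^-,\mathcal T(J-R))\big).
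\end{equation}
Each step can be carried out with a negligible error in polynomial time, by root isolation,
integration of rational functions and bisection. On the cell of each starting point $z$, put
$U'=R+(J-R)(z)$. Overlaps are resolved in a fixed order.

The difference quotients of $\Psi^{-1}$ lie in $s^2[\underline a/2,2\overline a]$. So for small
$\kappa$, the difference $\mathcal Tv_1-\mathcal Tv_2$ is a combination of the values of $v_1-v_2$
at the children, with nonnegative weights of total mass $1-r\Delta t$.

\emph{Step 3: consistency.} Cover each accepted $Q$ by $C\lambda_1^{-3}$ grid boxes $Q'$ of size
$\varrho'$ comparable to $\lambda_1\varrho_Q$. At most $n^C$ of them are not simple. On each simple
one take the model $R^*$ of Lemma \ref{test}, and apply Lemma \ref{inverse}(ii) to $v=R^*-R$ with
$\lambda=\lambda_2$. Call a node \emph{bad} if its box $Q'$ is not simple, or if its cell meets one
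of the exceptional boxes. At a bad node we only use $|u-J|\le2\delta_Q$.

At any other node, the oscillation of $v$ on the cell is at most
\[
e_Q=n^C\delta_Q\lambda_2^{-2}\eta/\lambda_1 .
\]
Put $p=(v(z)-v(t^-,s))/\Delta t-rsDv+rv(t^-,s)$, and let $\omega$ be the essential supremum of
$|p-Nv(t^-,\cdot)|$ on $[s^-,s^+]$. By Lemma \ref{inverse},
\begin{equation}\label{omega}
\varrho'^2\omega\le n^C\delta_Q\times
\begin{cases}
\lambda_2^{-2}&\text{in all cases},\\
\lambda_3^{-2}\eta/\lambda_1&\text{if the cell stays $\lambda_3$ away from the graphs}.
\end{cases}
\end{equation}

We omit negligible terms from now on. Since $R^*\le g$ and $|v|\le\delta_Q$, we have
$v(z)\le\psi^++e_Q$. If $R^*(t^-,\cdot)$ touches $f$ in $[s^-,s^+]$, then $v(z)\le\psi^-+e_Q$. If
it does not, then $\mu[R^*]\le0$ there. Integrating against $\varphi$ gives
$D^2v\ge\Psi(p-\omega)$, that is, $v(z)\le\mathcal Tv+\omega\Delta t$. The lower bounds are
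symmetric. Comparing with \eqref{scheme}, we obtain
\begin{equation}\label{rec}
|u-J|(z)\le\max\Big(e_Q,\ \omega\Delta t+\sum_{i=1}^3p_i\,|u-J|(z_i)\Big).
\end{equation}
Here $z_i$ are the children, and $p_i$ are the weights from Step 2, with $r\Delta t$ added to the
middle one. These weights define a random walk on the tree, which we stop at a bad node or on
leaving $D$.

\emph{Step 4: small boxes are rarely visited.} Let $B$ be a box of size $\varrho_B$ which meets
$2Q$ for an accepted $Q$, with $\varrho_B\ge\sqrt\eta\,\varrho_Q$. We claim that
\begin{equation}\label{hit}
\mathbb P_z(\text{the walk visits }B)\le C\pi_B(z),\qquad
\pi_B(z):=\big(1+d(z,B)/\varrho_B\big)^{-2\theta}.
\end{equation}
Take the barrier of Lemma \ref{barrier}, with its pole a time $\varrho_B^2$ before the bottom of
$B$. Until the walk passes the time of that bottom, its distance $d$ from the pole satisfies
$h\le C\sqrt\eta\min(d,1)$. By Taylor's formula, the expected increment of the barrier in one step
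is
\[
\Delta t\,\big(-\Phi_t+\tilde a\Phi_{xx}+(r-\tilde a)\Phi_x+O(\sqrt\eta)(1+d^{-2})\Phi\big),
\]
with $\tilde a\in[\underline a/2,2\overline a]$. This is negative, and optional stopping gives
\eqref{hit}. Direct integration gives $\|\pi_B\|\le C\varrho_B^\theta$.

\emph{Step 5: summation.} Iterate \eqref{rec} along the walk. The error at a node is at most the
expected sum of the terms $\omega\Delta t$, plus the expected largest term $e_Q$ or $2\delta_Q$
which is met, plus $C2^{-4k}$. The walk spends a time at most $C\varrho_B^2$ in a box $B$. So
\eqref{hit} bounds the error by a combination of the functions $\pi_B$. The same bound holds for
$U'-u$ on the cells, up to a constant, because $\pi_B$ varies by a bounded factor on a cell.

The nodes near the graphs of one box $Q'$ are covered by $n^C\lambda_3^{-2}$ boxes of size
$\lambda_3\varrho'$. There are at most $n^C$ accepted boxes, and $\delta_Q\varrho_Q^\theta=n^CE$ by
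\eqref{dQ}. The triangle inequality and \eqref{omega} give
\[
\|U'-u\|\le n^CE\Big[\lambda_1^\theta+\lambda_1^{-3}\Big(\lambda_2^\theta
+\lambda_2^{-2}\lambda_3^\theta+\lambda_3^{-2}\frac\eta{\lambda_1}\Big)\Big]+C2^{-4k}.
\]
The four terms come from the boxes $Q'$ which are not simple, the exceptional boxes, the nodes near
the graphs, and all other nodes together with $e_Q$. Choose $\lambda_1,\lambda_2,\lambda_3,\eta$,
in this order, as sufficiently small powers of $n$. Then the right-hand side is at most $E/2$.
\end{proof}

\subsection{Completion of the proof}\label{sec:end}
Start from $U=f$ on $D$, so that $\|U-u\|\le C$. After $O(k)$ applications of Proposition
\ref{halve} we have $\|U-u\|\le2^{-3k}$. Return the mean of $U(\cdot,s)$ over $[T-2^{-2k},T]$. By
H\"older's inequality and Lemma \ref{basic}, its error is at most
$2^{-3k+\theta k}+C2^{-2k}<2^{-k}$. The total number of bit operations is polynomial in $k$.

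It remains to remove \eqref{extra}. If it fails, the last pieces $\alpha_f+\beta s$ of $f$ and
$\alpha_g+\beta s$ of $g$ are parallel, and $\alpha_g\le\alpha_fe^{-rT}<0$. Let $[K,\infty)$ be the
last piece of $g$. On it, $g-u(T,\cdot)$ is nonnegative and nondecreasing. It tends to zero, by the
proof of Lemma \ref{basic}(iii) with $\min(u^0,g)$ in place of $u^0$. So $u(T,s)=g(s)$ for $s\ge K$.

For $s\le K$, replace $g$ by $g+(s-K)^+$. The old and new prices agree until they touch $g$ at $K$.
Afterwards both equal $g(K)$ at $K$, so they agree on $[0,K]$ by comparison. The new data satisfy
\eqref{extra}. Lemma \ref{upper} holds on the new last piece, because it has the largest slope. It
holds on the other pieces because the price there is unchanged, and its proof for bounded pieces
does not use \eqref{extra}. So the algorithm applies to the new data. \qed

\section{Auxiliary Lemmas}\label{sec:5}

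In this section boxes are centred at the origin, and $d=|t|^{1/2}+|x|$.

\begin{lem}\label{barrier}
For some $\epsilon>0$ there is a smooth function $\Phi$ on
$\{t\ge-\epsilon x^2,\ |t|\le C\}\setminus\{0\}$, comparable to $d^{-2\theta}$, such that
\[
\Phi_t-a\Phi_{xx}-b\Phi_x\ge c(1+d^{-2})\Phi
\]
for all $a\in[\underline a/2,2\overline a]$ and $|b|\le r+2\overline a$. It is $e^{Ct}$ times a
parabolically homogeneous function.
\end{lem}

\begin{proof}
Let $\Phi_1=t^{-\theta}e^{-x^2/(8\overline at)}$ for $t>0$, and $\Phi_1=0$ otherwise.
Differentiation gives $(\partial_t-a\partial_x^2)\Phi_1\ge\theta\Phi_1/t$ for $t>0$. Let
\[
\Phi_2=(x^2+t)^{-\theta}\big(1+Mt/(x^2+t)\big).
\]
For large $M$ we have $(\partial_t-a\partial_x^2)\Phi_2\ge cd^{-2\theta-2}$ at $t=0$, and by
homogeneity for $|t|\le cx^2$. For small $\epsilon$, the function $\Phi_1+\epsilon\Phi_2$ satisfies
such a bound on the whole domain. The factor $e^{Ct}$ absorbs the drift.
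\end{proof}

We now consider, on $B_1$, strong solutions of the first and weak solutions of the second of
\begin{equation}\label{two}
v_t=av_{xx}+bv_x,\qquad v_t=(av_x+bv)_x .
\end{equation}
The coefficients are measurable, with $a\in[\underline a,\overline a]$ and $|b|\le C$. The
$x$-derivative of a solution of the first equation solves the second. So solutions of the first
satisfy interior gradient estimates, and their oscillation is controlled by their gradient.

Nonnegative solutions of either equation satisfy interior H\"older estimates and the following two
bounds \cite{Li,Ar}. They follow from the chained Harnack inequality and the Gaussian tail estimate.
Away from the boundary, and for $\tau\le\ell^2$,
\begin{align}
v(t-\tau,y)&\le\exp\big(C(1+|x-y|^2/\tau)\big)\,v(t,x),\label{harn}\\
v(t,x)&\le C\sup_{|y-x|\le\ell}v(t-\tau,y)
+Ce^{-c\ell^2/\tau}\sup_{[t-\tau,t]\times[x-\ell,x+\ell]}v .\label{tail}
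\end{align}

\begin{lem}\label{log}
Let $0\le v\le1$ solve one of the equations \eqref{two}. Then $V=v+e^{-n}$ satisfies
$|V/V(0,0)-1|\le1/n$ on $B_{n^{-C}}$.
\end{lem}

\begin{proof}
Both \eqref{harn} and \eqref{tail} hold for $V$. Fix a large constant $L$, and then a large
constant $M_0$. Suppose that $\ln V$ has oscillation at most $M\ge M_0$ on the rectangle
$|x|\le2\ell$, $|t|\le\tau:=L\ell^2/M$. On this rectangle put $S=\ln(\sup V/V)\in[0,M]$.

If $S(-\tau/2,y)\le M/4$ for some $|y|\le\ell$, then \eqref{harn} gives
$S\le M/4+C+CM/L\le M/2$ for $|x|\le\ell/2$ and $|t|\le\tau/4$. Otherwise \eqref{tail} gives
$S\ge\min(M/4,cM/L)-C$ on the same set. In both cases the oscillation there is at most $(1-c)M$,
and we can repeat the argument with $\ell/8$ and $(1-c)M$.

Start with $M=n+1$. After $O(\ln n)$ steps the oscillation is at most $M_0$ on a box $B_{n^{-C}}$.
The H\"older estimate for $v$ completes the proof.
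\end{proof}

\begin{lem}\label{hopf}
Let $|v|\le1$ solve the first equation in \eqref{two}. Suppose that at no time are there three
points at which $v$ alternates in sign and $|v|>e^{-n}$. Then on a box $B_{n^{-C}}$, either $v$ has
one sign up to a negligible error, or $v_x=A(1+O(1/n))$ with a constant $A\ne0$.
\end{lem}

\begin{proof}
Put $\epsilon=e^{-n}$ and extend the coefficients to the line. Let $v_\pm\ge0$ be the solutions
which start at time $-n^{-2}$ from $(\pm v-\epsilon)^+$, multiplied by a cutoff equal to one on
$[-\frac12,\frac12]$. By \eqref{tail}, $v-(v_+-v_-)=O(\epsilon)$ on $B_{1/n}$. The gradient of this
error is $O(n\epsilon)$ on $B_{1/2n}$. If one of $v_\pm(0,0)$ is at most $\epsilon^{1/8}$, Lemma
\ref{log} gives the first alternative.

Otherwise $v_\pm=v_\pm(0,0)(1+O(1/n))$ on a box $B_{2\ell}$ with $\ell=n^{-C}$. The initial data of
$v_+$ lie on one side of those of $v_-$, say on the right. For every $\lambda>0$, the solution
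$v_+-\lambda v_-$ keeps this order of signs, by the maximum principle on the components where it
is nonzero. So $q=v_+/v_-$ is nondecreasing in $x$.

The quotient $q$ solves the first equation in \eqref{two}, with drift $b+2a(v_-)_x/v_-$. This
drift is bounded after rescaling $B_\ell$ to $B_1$. So $q_x$ solves the second equation, and
$0\le q_x\le\epsilon^{-1/4}$. By Lemma \ref{log},
\[
q_x+\epsilon^{3/4}=A_1(1+O(1/n))
\]
on a box $B_{2\ell'}$, with $A_1$ constant and $n^{-C}\le\ell'\le\ell/n$.

If $q-1$ has no zero in $B_{\ell'}$, the first alternative holds. Otherwise $|q-1|\le CA_1\ell'$
there. If $A_1\le\epsilon^{1/2}$, then $v$ is negligible. If $A_1>\epsilon^{1/2}$, then
\[
v_x=v_-q_x+(v_-)_x(q-1)+O(n\epsilon)=v_-(0,0)A_1(1+O(1/n)).\qedhere
\]
\end{proof}

In the last lemma, ``tame'' has the meaning given in the proof of Proposition \ref{shape}. The
bounds do not depend on the position of the level $y_*$.

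\begin{lem}\label{hodo}
Let $V\in W^{2,1}_2$ satisfy $V(0,0)=0$, $|V_x-1|\le C/n$ and
\[
V_t=a(V)V_{xx}+b(V)V_x+e(V).
\]
On each side of a level $y_*$, let $a\in[\underline a,\overline a]$ be constant, and let $b,e$ be
affine with coefficients bounded by $C$. Let the domain be $B_1$, or $B_1\cap\{x>\gamma(t)\}$ with
$\gamma(0)=0$ and $|\gamma'|\le1$. In the second case assume that $V=0$ on $\gamma$, and that either
$\gamma\equiv0$ or $V_x=1$ on $\gamma$. Then in $B_c$ the level curves of $V$ are tame graphs, and
$V$ and $V_x$ are tame on each side of $\{V=y_*\}$.
\end{lem}

\begin{proof}
Define $X$ by $V(t,y+X(t,y))=y$. Then $|X_y|\le C/n$ and
\begin{equation}\label{X}
X_t=a(y)(1+X_y)^{-2}X_{yy}-b(y)-e(y)(1+X_y).
\end{equation}
In the boundary cases $X=0$ or $X_y=0$ at $y=0$, and we reflect $X$ oddly or evenly. We obtain an
interior equation on a box of fixed size. Its coefficients are measurable in $y$ and analytic in
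$X_y$, and the leading one is within $C/n$ of a function of $y$. By \cite{KK}, $X$ is locally
bounded in $W^{2,1}_4$. This norm controls the supremum of the $y$-derivative, with a small
constant after interpolation with $L^4$. So the linearization $\mathcal L'$ of \eqref{X} satisfies
\[
\|\psi\|_{W^{2,1}_4(B')}\le n^C\big(\|\psi\|_{L^4(B)}+\|\mathcal L'\psi\|_{L^4(B)}\big)
\]
for concentric boxes $B'\subset B$ whose sizes differ by $c/n$.

Take $2n$ such nested boxes. Let $M_m$ be the $W^{2,1}_4$ norm of $\partial_t^mX/m!$ on the $m$-th
box. Differentiate the equation $m$ times in $t$, which is justified by difference quotients. Each
product which appears contains at most one second derivative in $y$. Hence
\[
M_m\le n^C\Big(M_{m-1}+\sum_{l\ge2}C^l\sum_{\substack{m_1+\dots+m_l=m\\ m_i\ge1}}
M_{m_1}\cdots M_{m_l}\Big).
\]
The inner sum has at most $(2n)^{l-1}$ terms. By induction $M_m\le\Lambda^{2m-1}$ for
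$1\le m\le2n$, where $\Lambda$ is a large power of $n$. This bounds $\partial_t^mX$ and
$\partial_t^mX_y$ by $n^{C(m+1)}$.

On each side of $y_*$ we can solve \eqref{X} for $X_{yy}$, as an analytic function of $y,X_y,X_t$.
At any point, this determines all derivatives of order at most $n+1$ from those just estimated.
They agree with the derivatives of the Cauchy--Kovalevskaya solution whose data are the Taylor
polynomials of $X$ and $X_y$ in $t$. That solution is holomorphic and bounded on a polydisc of
radius $n^{-C}$. So $X$ and $X_y$ are tame, and inversion gives the result for $V$.
\end{proof}

\section{Game Options and Stopping Regions}\label{sec:6}

Consider a cancellation payment $g=Lf+\Delta$, with $L\ge1$ and $\Delta>0$. Since $g>0$, only its
increasing pieces can have negative intercepts. So \eqref{cond} holds whenever all increasing
pieces of $f$ have the same slope. Theorem \ref{main} therefore applies to game puts, calls,
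straddles, strangles, bull and bear spreads, butterflies and condors, for every maturity.

For the game call, \cite{DG} observed numerically that the seller's stopping region has the same
form as in the Black--Scholes model \cite{YYZ}. They also observed that the last date of
cancellation is not affected by the uncertainty. Both facts follow from Lemma \ref{upper}.

\begin{cor}
Let $f=(s-K)^+$ and $g=Lf+\Delta$. Let $t_1$ be the maturity at which the Black--Scholes price of the
at-the-money call with volatility $\overline\sigma$ equals $\Delta$. Assume $t_1<T$ and
\eqref{extra}. Then, for $t\le T$,
\[
\{u=g\}=\{(t,s):\ t\ge t_1,\ K\le s\le b(t)\},
\]
where $b$ is nondecreasing and Lipschitz, and $b=K$ on an interval $[t_1,t_2]$ with $t_2>t_1$.
\end{cor}

\begin{proof}
The Black--Scholes call price with volatility $\overline\sigma$ is convex and lies above $f$. Its
excess over $f$ is largest at $K$. So it solves \eqref{pde} up to time $t_1$, which is therefore
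the first time of contact with $g$. The piece of $g$ to the left of $K$ has a positive intercept, so
it has no interior contact. Lemma \ref{upper} applies to the other piece, because $\Delta<K$.
\end{proof}

Without \eqref{cond}, the seller's boundary behaves like the front in a supercooled Stefan problem,
and we have no bound on its speed. Our proof of Proposition \ref{shape} does not cover that case.

\begin{thebibliography}{99}
\bibitem{AC} L.~A. Abbas-Turki, J.-F. Chassagneux, J.-P. Lemor, G. Loeper and S. Sananes,
\emph{A posteriori error bounds for the uncertain volatility model}, arXiv:2610.06495.
\bibitem{ALO} L. Andersen, M. Lake and D. Offengenden, \emph{High-performance American option
pricing}, J. Comput. Finance 20 (2016), no.~1.
\bibitem{An} S. Angenent, \emph{The zero set of a solution of a parabolic equation}, J. Reine Angew.
Math. 390 (1988), 79--96.
\bibitem{AZ} S. Armstrong and O. Zeitouni, \emph{Local asymptotics for controlled martingales}, Ann.
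Appl. Probab. 26 (2016), 1467--1494.
\bibitem{Ar} D.~G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola
Norm. Sup. Pisa 22 (1968), 607--694.
\bibitem{ALP} M. Avellaneda, A. Levy and A. Par\'as, \emph{Pricing and hedging derivative securities
in markets with uncertain volatilities}, Appl. Math. Finance 2 (1995), 73--88.
\bibitem{BJ} G. Barles and E.~R. Jakobsen, \emph{Error bounds for monotone approximation schemes for
parabolic Hamilton--Jacobi--Bellman equations}, Math. Comp. 76 (2007), 1861--1893.
\bibitem{BS} G. Barles and P.~E. Souganidis, \emph{Convergence of approximation schemes for fully
nonlinear second order equations}, Asymptotic Anal. 4 (1991), 271--283.
\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd
ed., Springer, 2006.
\bibitem{CS} P. Cardaliaguet and L. Silvestre, \emph{H\"older continuity to Hamilton--Jacobi equations
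with superquadratic growth in the gradient and unbounded right-hand side}, arXiv:1110.3900.
\bibitem{CDD} A. Cohen, W. Dahmen and R. DeVore, \emph{Adaptive wavelet methods for elliptic operator
equations: convergence rates}, Math. Comp. 70 (2001), 27--75.
\bibitem{CIL} M.~G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of
second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.
\bibitem{DG} Y. Dolinsky and B. Gottesman, \emph{Numerical scheme for Dynkin games under model
uncertainty}, arXiv:1707.00033.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver, \emph{Geometric Algorithms and
Combinatorial Optimization}, Springer, 1988.
\bibitem{Ha} A. Harten, \emph{ENO schemes with subcell resolution}, J. Comput. Phys. 83 (1989),
148--184.
\bibitem{IS} C. Imbert and L. Silvestre, \emph{An introduction to fully nonlinear parabolic
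equations}, in Lecture Notes in Math. 2086, Springer, 2013, 7--88.
\bibitem{K} Y. Kifer, \emph{Game options}, Finance Stoch. 4 (2000), 443--463.
\bibitem{KK} D. Kim and N.~V. Krylov, \emph{Parabolic equations with measurable coefficients},
arXiv:math/0604124; the two main theorems of Section 2.
\bibitem{KN} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann.
Scuola Norm. Sup. Pisa 4 (1977), 373--391.
\bibitem{KS} D. Kriventsov and M. Soria-Carro, \emph{A parabolic free transmission problem: flat free
boundaries are smooth}, arXiv:2402.16805.
\bibitem{Kr} N.~V. Krylov, \emph{On the rate of convergence of finite-difference approximations for
Bellman's equations with variable coefficients}, Probab. Theory Related Fields 117 (2000), 1--16.
\bibitem{La} D. Lamberton, \emph{On the binomial approximation of the American put},
arXiv:1802.05614.
\bibitem{Li} G.~M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific,
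1996.
\bibitem{Ma} H. Matano, \emph{Nonincrease of the lap-number of a solution for a one-dimensional
semilinear parabolic equation}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982), 401--441.
\bibitem{PYZ} Z. Pei, X. Yue and X. Zheng, \emph{A risk-neutral option pricing framework under
$G$-expectation}, arXiv:2603.22831.
\bibitem{P} S. Peng, \emph{Nonlinear Expectations and Stochastic Calculus under Uncertainty},
Springer, 2019.
\bibitem{St} H.~J. Stetter, \emph{The defect correction principle and discretization methods}, Numer.
Math. 29 (1978), 425--443.
\bibitem{YYZ} S.~C.~P. Yam, S.~P. Yung and W. Zhou, \emph{Game call options revisited}, Math. Finance
24 (2014), 173--206.
\end{thebibliography}

\end{document}
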